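\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Fast domino packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the largest number of dominoes that fit into an arbitrary region of the square grid, with any number of holes, in almost linear time in the perimeter. Such a bound was known only for tileability of simply connected regions. For regions given by their corners, we reduce the known cubic bounds to almost linear for tileability and to nearly quadratic for packing.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
A \emph{region} $R$ is a finite union of unit cells of the square grid. The \emph{domino packing problem} asks for the largest number of nonoverlapping dominoes in~$R$, and \emph{tileability} asks whether they can cover~$R$. Both are matching problems in a planar bipartite graph, and so can be solved in time $O(A\log^3A)$, where $A$ is the area~\cite{BKM}. But a region is determined by its boundary, and the area can be quadratic in the perimeter. Building on Thurston's height functions~\cite{Thu}, Pak, Sheffer and Tassy showed that the interior need not always be examined.

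\begin{thm}[\cite{PST}]\label{t:pst}
Domino tileability of a simply connected region with perimeter $p$ can be decided in time $O(p\log p)$.
\end{thm}

Their proof depends on knowing the height function along the whole boundary in advance. This fails for regions with holes, since every hole sits at an unknown height. It fails more seriously for packings, where every uncovered cell is a singularity of the height function at an unknown place. To our knowledge, the best bounds for these two problems are the one in terms of the area, and a bound of Aamand, Abrahamsen, Ahle and Rasmussen which is cubic in the number of corners~\cite{AAAR} (see~$\S$\ref{ss:holes}).

Our main result removes both restrictions. The input is the list of unit edges of $\partial R$, each with the side on which $R$ lies. Operations on coordinates have unit cost.

\begin{thm}\label{t:main}
Let $R$ be any region, and let $p$ be its perimeter. The size of a maximum domino packing of $R$ can be computed deterministically in time $p^{1+o(1)}$. In particular, tileability of $R$ can be decided in this time.
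\end{thm}

The exponent is optimal, since the input has size~$p$. A packing may have about $p^2$ dominoes, so we cannot afford to list one. We can, however, provide it in the oracle model of~\cite{PST}.

\begin{thm}\label{t:oracle}
In time $p^{1+o(1)}$ one can build a description of a maximum packing of $R$ which has size $O(p\log^2p)$. Given a cell, it returns in time $O(\log p)$ the domino covering this cell, or reports that there is none.
\end{thm}

When $R$ has long sides, it is more economical to list only its corners. In this model the algorithm of~\cite{AAAR} takes time $n^3\log^{O(1)}n$ for both tileability and packing, where $n$ is the number of corners. We improve both bounds.

\begin{thm}\label{t:corners}
Let $R$ be any region, given by its $n$ corners. Then tileability of $R$ can be decided in time $n^{1+o(1)}$, and the size of a maximum packing can be computed in time $O(n^2\log^3n)$.
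\end{thm}

In Section~\ref{s:thms} we encode packings as flows in a grid, and prove that some optimal flow turns at only $O(p\log^2p)$ vertices. Section~\ref{s:alg} shows how to find such a flow without building the grid, and proves Theorems~\ref{t:main} and~\ref{t:oracle}. Theorem~\ref{t:corners} is proved in Section~\ref{s:corners}. Related work and open problems are collected in Section~\ref{s:fin}.

\section{Packing theorems}\label{s:thms}

\subsection{Packings as flows}
Call a lattice point \emph{odd} or \emph{even} according to the sum of its coordinates. Let $\Gamma$ be the graph on the odd points in which every cell serves as an edge between its two odd vertices. This is a square grid, and from now on we draw it rotated by $45^\circ$, so that it has rows and columns. Its horizontal edges are the cells of one chessboard color, say black, and its vertical edges are the white cells. The dual grid lives on the even points, and every cell is also a dual edge.

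Put $c(e)=1$ if the cell $e$ belongs to $R$, and $c(e)=0$ otherwise. A vertex of $\Gamma$ is a \emph{boundary vertex} if $c$ is not constant on its four edges. There are at most $p$ boundary vertices.

Direct all edges east or north. A \emph{flow} is a real function $f$ on the edges with $0\le f\le c$. For a vertex $v$ with incident edges $e_W,e_E,e_S,e_N$, define
\begin{align*}
\tau(v)&=f(e_W)-f(e_E),\\
z(v)&=\tau(v)+f(e_S)-f(e_N)+c(e_E)-c(e_S).
\end{align*}
Thus $z(v)$ is the net inflow at $v$ plus a constant. Let
\[
t(f)=\sum_v|\tau(v)|,\qquad u(f)=\sum_v|z(v)|.
\]
A \emph{turn} is a vertex with $\tau(v)\ne0$. We call $f$ \emph{admissible} if $z$ vanishes away from the boundary vertices. For such $f$, at all other vertices we have $\tau(v)=f(e_N)-f(e_S)$. Therefore, along any row or column, an admissible flow changes value only at turns and boundary vertices.

Let $u^*$ be the number of cells left uncovered by a maximum packing.

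\begin{lem}\label{l:flow}
The minimum of $u(f)$ over all flows is $u^*$, and it is attained by an integral admissible flow. Every integral flow $f$ gives a packing with $u(f)$ uncovered cells, in which the domino at a given cell is determined by $f$ and $c$ on $O(1)$ nearby edges.
\end{lem}

\begin{proof}
Given an integral flow, assign each black cell $e$ of $R$ to its east end if $f(e)=1$, and to its west end otherwise. Assign each white cell of $R$ to its south end if $f(e)=1$, and to its north end otherwise. Then $z(v)$ is the number of black cells assigned to $v$ minus the number of white ones. Any black cell and white cell at $v$ share a side. Pairing up as many of them as possible at each $v$, by a fixed rule, leaves $u(f)$ cells uncovered.

Conversely, the middle line of a domino has exactly one odd endpoint. Given a packing, assign both cells of each domino to that point, and assign the remaining cells arbitrarily. For the resulting flow, $u(f)$ is at most the number of uncovered cells.

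Minimizing $u$ is a minimum-cost flow problem, so there is an integral minimizer. The flow $c$ is admissible. Choose an integral minimizer $f$ nearest to $c$ in the $\ell_1$ norm. Suppose $z(v)\neq0$ at a vertex $v$ which is not a boundary vertex. Then a path decomposition of $f-c$ contains a path with one end at $v$ whose removal decreases $|z(v)|$ by~$1$. The removal changes $z$ at just one other vertex, by~$1$. This gives a minimizer nearer to $c$, a contradiction.
\end{proof}

In the original picture, shrinking every run of empty rows or columns of cells to a single one does not affect packings. After this step, $R$ has width and height at most~$p$. So in Sections~\ref{s:thms} and~\ref{s:alg} we assume that all edges of $R$ lie in the window $\{0,\dots,L-1\}^2$ of~$\Gamma$, where $L=2^k=O(p)$.

\subsection{Flows with few turns}
An optimal flow may have about $p^2$ turns. The following structural result shows that this can always be avoided.

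\begin{thm}\label{t:turns}
There is an integral admissible flow $f$ with $u(f)=u^*$ and $t(f)=O(p\log^2p)$.
\end{thm}

We first describe the flow. Call an edge \emph{dead} if it leaves the window, or if it is not in $R$ and has an end at a boundary vertex. All other edges in the window are \emph{live}. There are $O(p)$ dead edges, and no live edge outside $R$ meets an edge of~$R$. Start with the flow $f$ given by Lemma~\ref{l:flow}. Put $\varphi=2f-1$ on $R$, put $\varphi=1$ on the other live edges, and put $\varphi=0$ on dead edges. The divergence $\dv\varphi$ (outflow minus inflow) is bounded, and vanishes at every vertex with four live edges.

Now pass to the dual grid. Give it coordinates in $[0,L]^2$, so that its unit squares correspond to the vertices of the window. Its outer edges are dead. The \emph{flux} of a directed dual path is the total amount of $\varphi$ crossing it from left to right. The flux of a simple counterclockwise cycle equals the divergence it encloses. A directed dual edge is \emph{tight} if it is dead or has flux~$1$.

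Give tight edges length $0$ and all others length $2$, and let $d$ be the distance from the outer boundary. Add $d(\mathrm{head})-d(\mathrm{tail})$ to the flux of every directed dual edge. This preserves all divergences. The fluxes remain $\pm1$ on live edges and $0$ on dead ones, and all shortest paths become tight. We keep the name $\varphi$ for the result. Then $f=(\varphi+1)/2$ on $R$ is an integral flow with the same $z$ as before, and
\begin{equation}\label{e:tight}
\parbox{0.8\textwidth}{every dual point is the end of a simple tight path that starts on the outer boundary.}
\end{equation}

Give weight $1$ to each dead dual edge, and weight $|\dv\varphi|$ to each unit square. Let $\mu(\Omega)$ be the total weight contained in a closed rectangle~$\Omega$, so that $\mu([0,L]^2)=O(p)$. Summing $\mu$ over rectangles with disjoint interiors counts each weight at most twice.

For a function $g$ on $\{0,\dots,L\}$, write $\Var g=\sum_y|g(y+1)-g(y)|$. For an interval $X=[a,b]$, let $V(X)$ be the variation, as a function of $y$, of the flux of the segment from $(a,y)$ to $(b,y)$.

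\begin{lem}\label{l:halve}
Let $X=[a,b]$ have an integer midpoint $m$. Then
\[
V([a,m])+V([m,b])\le V(X)+O\bigl(k\,\mu(X\times[0,L])\bigr).
\]
\end{lem}

\begin{proof}
Let $w=m-a$ and $\mu_0=\mu(X\times[0,L])$. Write $\mu[y,y']$ for $\mu(X\times[y,y'])$. Define
\begin{align*}
s_1(y)&=w-\bigl(\text{flux from $(a,y)$ to $(m,y)$}\bigr),\\
s_2(y)&=w-\bigl(\text{flux from $(b,y)$ to $(m,y)$}\bigr),
\end{align*}
and let $G=\min(s_1,s_2)\ge0$. The functions $s_1-G$ and $s_2-G$ are the positive and negative parts of $s_1-s_2$, whose variation is $V(X)$. Hence
\[
V([a,m])+V([m,b])=\Var s_1+\Var s_2\le V(X)+2\Var G.
\]
It remains to show that $\Var G=O(k\mu_0)$. Note that $G(0)=G(L)=w\le\mu_0$, and that
\begin{equation}\label{e:lip}
|G(y+1)-G(y)|\le2+\mu[y,y+1].
\end{equation}

\subsection*{Safe rows}
Call a row $y$ with $0<y<L$ \emph{safe} if $\mu[y-r,y+r]<2r$ for all integers $r\ge1$. Every other such row is the center of an interval with at most $3r$ rows and weight at least~$2r$. A minimal subfamily of these intervals with the same union covers each point at most twice. Therefore at most $3\mu_0$ of these rows are unsafe.

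A simple tight path in $X\times[0,L]$ cannot leave a safe row and return to it. Indeed, consider an excursion from $(x,y)$ to $(x',y)$ which reaches distance $r$ from row~$y$. It has at least $|x-x'|+2r$ edges, and each live one has flux~$1$. Together with the segment between its ends, it forms a simple cycle. So this segment has flux at least
\[
|x-x'|+2r-\mu[y-r,y+r]>|x-x'|,
\]
which is impossible.

\subsection*{Peaks of $G$}
We claim that if $y_0<y_1<y_2$ and $y_1$ is safe, then
\begin{equation}\label{e:peak}
G(y_1)\le\max\{G(y_0),G(y_2)\}+2\mu',\qquad\text{where }\mu'=\mu[y_0,y_2].
\end{equation}
Take a path as in~\eqref{e:tight} ending at $\eta=(m,y_1)$. Let $\xi$ be its last point on the boundary of $X\times[y_0,y_2]$, and let $\pi$ be its part from $\xi$ to~$\eta$. Once $\pi$ reaches row $y_1$, it stays there. By symmetry, we may thus assume that $\pi$ lies in $\Omega=X\times[y_1,y_2]$.

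Let $\rho$ be any monotone path from $\xi$ to~$\eta$. Both $\xi$ and $\eta$ lie on $\partial\Omega$, so one arc outside $\Omega$ closes up both $\pi$ and $\rho$ to simple curves with the same orientation. Hence all winding numbers of $\pi-\rho$ lie in $\{-1,0,1\}$. Since $\pi$ is tight and has at least as many edges as~$\rho$, the flux of $\rho$ is at least $|\rho|-\mu'$. No edge has flux above~$1$, so every subpath of $\rho$ also has flux at least its length minus~$\mu'$.

If $\xi$ lies on a vertical side of $\Omega$, let $\rho$ go down this side and then along row~$y_1$. This gives $G(y_1)\le\mu'$. Otherwise $\xi$ lies on row $y_2$, and we let $\rho$ go along this row and then down the line $x=m$. The downward part has flux at least $y_2-y_1-\mu'$, while the parallel segment on $x=a$ has flux at most $y_2-y_1$. Going around the rectangle $[a,m]\times[y_1,y_2]$, we get $s_1(y_1)\le s_1(y_2)+2\mu'$. The same holds for $s_2$, which proves~\eqref{e:peak}.

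\subsection*{Summing over the peaks}
Let $\Sigma$ consist of $0$, $L$ and the safe rows. By~\eqref{e:lip}, the steps with an end outside $\Sigma$ contribute $O(\mu_0)$ to $\Var G$. The other steps contribute at most twice the number of pairs $(j,I)$, where $j\ge1$ is an integer and $I$ is a maximal block of consecutive elements of $\Sigma$ on which $G\ge j$. At most $2w$ of these pairs have $0\in I$ or $L\in I$.

Fix a balanced binary search tree on~$\Sigma$. Charge each remaining pair to the highest node $y_1$ of~$I$. Let $[\alpha,\beta]$ be the range of the subtree of $y_1$, extended by one element of $\Sigma$ on each side where possible. The two neighbors $y_0,y_2$ of $I$ in $\Sigma$ lie in this range, so~\eqref{e:peak} gives
\[
G(y_1)\ge j>\max\{G(y_0),G(y_2)\}\ge G(y_1)-2\mu[\alpha,\beta].
\]
Thus $y_1$ is charged at most $2\mu[\alpha,\beta]$ times. The ranges of nodes of equal depth have disjoint interiors, and the tree has depth $O(k)$. The total charge is therefore $O(k\mu_0)$.
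\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:turns}]
The vertical sides of $[0,L]^2$ are dead, so $V([0,L])$ is at most the total absolute divergence, which is $O(p)$. Halve the interval $k$ times. By Lemma~\ref{l:halve}, each round adds $O(kp)$ to the sum of $V$ over the pieces. Hence $\sum_aV([a,a+1])=O(k^2p)$. This sum is the total variation of $\varphi$ along the columns of~$\Gamma$. Away from the boundary vertices we have $|\tau(v)|=|f(e_N)-f(e_S)|$, and the theorem follows.
\end{proof}

\section{Algorithm for packing}\label{s:alg}

\subsection{Outline}
We use the following result of van den Brand et al.~\cite{vdB}, which derandomizes~\cite{CKL}.

\begin{thm}\label{t:mcf}
In a network with $m$ arcs and integer demands, capacities and costs of size $m^{O(1)}$, a minimum-cost flow can be computed deterministically in time $m^{1+o(1)}$.
\end{thm}

The output can be taken to be integral~\cite{KP}. Convex costs with $O(1)$ linear pieces are modeled by parallel arcs. Whenever we call a capacity unbounded, a polynomial bound in $p$ suffices.

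For a positive integer $\lambda$, consider
\[
\Phi(f)=t(f)+\lambda u(f),
\]
and let $\Phi^*$ be its minimum over admissible flows. This is a minimum-cost flow problem in the following \emph{full network}. Split each vertex $v$ into a \emph{row node}, incident to $e_W,e_E$, and a \emph{column node}, incident to $e_S,e_N$. The column node has supply $c(e_E)-c(e_S)$. A \emph{switch} carries $\tau(v)$ units from the row node to the column node, at cost $|\tau(v)|$. If $v$ is a boundary vertex, a \emph{drain} carries $z(v)$ units from its column node to a common \emph{ground} node, at cost $\lambda|z(v)|$.

The full network is too large to build, but the problem becomes small once we know where to turn.

\begin{lem}\label{l:restrict}
Let $P$ be a set of vertices containing all boundary vertices, and let $\lambda=p^{O(1)}$. Among admissible flows with all turns in $P$, the minimum of $\Phi$ is attained by an integral flow. It can be found in time $(p+|P|)^{1+o(1)}$.
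\end{lem}

\begin{proof}
Such a flow, and also $c$, is constant on the segment between two consecutive points of $P$ in a row or column. Replace each such segment by one arc, and apply Theorem~\ref{t:mcf}.
\end{proof}

We always store a flow by its values on the segments between consecutive turns and boundary vertices. By Theorem~\ref{t:turns}, we can fix an integer $K=\Theta(p\log^2p)$ such that $t(c)+u(c)\le K$, and such that some admissible flow has $u=u^*$ and $t\le K/2$. Put $Q=(k+1)^3$. The main step of the algorithm finds good places for new turns.

\begin{prop}\label{p:step}
Let $\lambda\le2K$, and let $f$ be an integral admissible flow with
\begin{equation}\label{e:inv}
t(f)+\lambda\bigl(u(f)-u^*\bigr)\le K.
\end{equation}
In time $p^{1+o(1)}$ one can compute an integral admissible flow $f'$ such that
\[
\Phi(f')-\Phi^*\le(1-1/Q)\bigl(\Phi(f)-\Phi^*\bigr).
\]
\end{prop}

We fix $f$ and $\lambda$ until the proposition is proved. We first show that an optimal correction of $f$ can be rerouted so that all its turns lie in a small family of rectangles. We then compress these rectangles into an auxiliary network.

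\subsection{Straightening the correction}
A \emph{dyadic interval} is a set $\{j2^s,\dots,(j+1)2^s-1\}\subset\{0,\dots,L-1\}$. A \emph{dyadic segment} is the corresponding part of a row or column. If $s\ge1$, its \emph{middle edge} joins its two halves. The \emph{hull} of a directed segment is the smallest dyadic segment containing it, with the same direction. Every segment of positive length contains the middle edge of its hull.

Let $M_0$ be the set of boundary vertices and turns of~$f$. For every dyadic segment of positive length that meets $M_0$, \emph{mark} both ends of its middle edge. The set $M$ of marked vertices contains $M_0$ and has size $O(kK)$.

A directed segment is \emph{open} if one more unit can be sent along it while keeping $0\le f\le c$. Observe that
\begin{equation}\label{e:hull}
\parbox{0.8\textwidth}{an open segment with no marked interior vertex either is a single edge with both ends marked, or has an open hull.}
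\end{equation}
Indeed, if the hull meets $M_0$, then both ends of its middle edge are marked, so the segment equals this edge. Otherwise $f$ and $c$ are constant on the hull.

The \emph{explicit arcs} are the drains, the switches at marked vertices, and the open edges with both ends marked. Changing the flow on a drain or switch costs the resulting change in its term of~$\Phi$. An explicit open edge can carry at most one unit, at no cost.

A \emph{leg} is a directed segment of positive length with no marked interior vertex. It comes with a \emph{track}, which is an open dyadic segment that contains it and has the same direction. A \emph{scheme} consists of integer changes on the explicit arcs, and of legs with distinct tracks, each carrying one unit. Legs may overlap. We require conservation at the ground, at both nodes of each marked vertex, and at each unmarked vertex taken as a whole. The \emph{cost} of a scheme is its cost on the explicit arcs, plus the number of legs that start at unmarked vertices.

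If a horizontal and a vertical leg meet, with hulls projecting to the intervals $X$ and $Y$, then their \emph{box} is $X\times Y$.

\begin{lem}\label{l:scheme}
There is a scheme of cost at most $\Phi^*-\Phi(f)$ with the following property. Whenever a leg ends and another starts at the same unmarked vertex, they are perpendicular and their box contains a marked vertex.
\end{lem}

\begin{proof}
Let $f^*$ be an integral minimizer of~$\Phi$. Direct the edges where $f^*\ne f$ according to the change. Group them into maximal straight segments, and cut these at the marked vertices. By~\eqref{e:hull}, each piece is an explicit arc or a leg with its hull as a track. The pieces share no edges, so their hulls are distinct. One leg starts at each unmarked turn of $f^*$, and none starts at any other unmarked vertex. Together with the changes on switches and drains, this gives a scheme of cost $\Phi^*-\Phi(f)$.

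Among all schemes of at most this cost, take one with the fewest legs. Suppose a leg $a$ ends and a leg $b$ starts at an unmarked vertex, and that they are collinear. If their directions are opposite, cancel their overlap; what remains keeps its track. If their directions agree, merge them. One of them contains the middle edge of the hull of $a\cup b$, so its track can serve for $a\cup b$. In both cases we get fewer legs at no greater cost. So all such pairs $(a,b)$ are perpendicular.

Call such a pair \emph{bad} if its box contains no marked vertex. Suppose there is a bad pair. Choose one whose box $X\times Y$ has the fewest vertices, and subject to this, one of least total length. By symmetry, $a$ runs east from $(x,y)$ to $(x',y)$, and $b$ runs north from $(x',y)$ to $(x',y')$. Let $o=(x,y')$ be the opposite corner.

Since $(x,y)$ is unmarked, some vertical leg $a'$ ends there. The projection of its hull is nested with~$Y$. It is not a proper subset of $Y$, as then $(a',a)$ would be a bad pair with a smaller box. So the track of $a'$ contains $\{x\}\times Y$. If $a'$ runs north, extend it to end at~$o$. If $a'$ runs south, then it starts at height at least~$y'$. Otherwise it would be shorter than $b$, with the same projected hull, and $(a',a)$ would be a shorter bad pair. So in this case we can truncate $a'$ to end at~$o$.

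In the same way, some horizontal leg $b'$ starts at $(x',y')$, and it can be extended or truncated within its track so as to start at~$o$. Make both changes, and delete $a$, $b$ and any leg of length zero. All this takes place in $X\times Y$, which has no marked vertices. We obtain a scheme with fewer legs and no greater cost, a contradiction.
\end{proof}

\subsection{The auxiliary network}
For a dyadic interval $Y$ of size less than $L$, let $\widehat Y$ be its parent. For a directed dyadic interval $D$ of size at least $2$, let $D^-$ and $D^+$ be its first and second halves. Let $\nu(D,Y)$ be the number of rows $y\in Y$ for which $D\times\{y\}$ is open.

The network $N$ contains the ground, the nodes of the marked vertices, and the explicit arcs. It also contains the following.
\begin{itemize}
\item \emph{Hubs.} Whenever $\widehat X\times\widehat Y$ contains a marked vertex, the rectangle $X\times Y$ has a row-to-column hub and a column-to-row hub. Each hub is an arc of cost $1$ and unbounded capacity.
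\item \emph{Bundles.} Whenever $D\times\widehat Y$ contains a marked vertex, there is a horizontal bundle $(D,Y)$. This is an arc of cost $0$ and capacity $k\,\nu(D,Y)$.
\item \emph{Connections}, of cost $0$ and unbounded capacity. For all dyadic $Y'\supseteq Y$ of size less than $L$, the bundle $(D,Y)$ is fed by the column-to-row hub of $D^-\times Y'$, and feeds the row-to-column hub of $D^+\times Y'$. If $Y=\{y\}$, it is also fed by the row nodes of the marked vertices in $D^-\times\{y\}$, and feeds those in $D^+\times\{y\}$.
\end{itemize}
Vertical bundles and their connections are defined symmetrically. The network has $O(k^3|M|)$ arcs.

To compute $\nu$, note that maximal open segments end in $M_0$, so there are $O(K)$ of them. Split each horizontal one into $O(k)$ maximal dyadic segments. For every directed dyadic interval, keep a sorted list of the rows in which it occurs. Then $D\times\{y\}$ is open if and only if $y$ is on the list of $D$ or of one of its ancestors, and in that case it is on exactly one of these lists. So $\nu(D,Y)$ takes $O(k)$ binary searches, after which the rows it counts can be listed in constant time each. Thus $N$ is built in time $p\log^{O(1)}p$.

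\begin{lem}\label{l:complete}
The network $N$ has a circulation of cost at most $\Phi^*-\Phi(f)$.
\end{lem}

\begin{proof}
Take the scheme from Lemma~\ref{l:scheme}, and keep its changes on the explicit arcs. At each unmarked vertex, pair the incoming legs with the outgoing ones. For a pair with box $\widehat X\times\widehat Y$, let $X\times Y$ be the quarter of the box containing the vertex. Send one unit through the appropriate hub of $X\times Y$, which exists by the lemma.

Consider a leg on row $y$ with hull $D\times\{y\}$. Each of its ends determines a dyadic interval containing~$y$. This is the row interval of its hub if the end is unmarked, and $\{y\}$ if it is marked. Let $Y$ be the smaller of the two intervals. Then the bundle $(D,Y)$ exists and is connected to both ends, and we route the leg through it. Vertical legs are treated in the same way.

Legs with the same hull have distinct tracks, so there are at most $k$ of them, and this hull is open. Hence the capacities of the bundles are respected. The circulation has the same cost as the scheme.
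\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
Compute an integral minimum-cost circulation in~$N$. Let $\gamma\le\Phi^*-\Phi(f)\le0$ be its cost, and let $h$ be the total flow through the hubs. We turn it into a circulation $g$ in the full network.

Distribute the units passing through a bundle $(D,Y)$ evenly among its $\nu(D,Y)$ open rows, at most $k$ to a row. Do the same for vertical bundles. At each hub, pair the incoming units with the outgoing ones. In each pair one unit has a row and the other has a column, and these cross at a vertex inside the rectangle of the hub. Let the pair use the switch at this vertex. Every unit of the bundle $(D,Y)$ now travels along its own row from a point over $D^-$ to a point over $D^+$. In particular, it uses only open edges. Together with the explicit arcs, this defines~$g$.

A directed edge lies in at most $k(k+1)$ bundles, so $g$ sends at most $k^2(k+1)+1\le Q$ units along it. Hence $\tilde f=f+g/Q$ is an admissible flow. By convexity of the costs and the triangle inequality,
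\begin{equation}\label{e:gain}
\Phi(\tilde f)\le\Phi(f)+\gamma/Q.
\end{equation}
All turns of $\tilde f$ lie in the set $P$ formed by $M$ and the at most $h$ crossing vertices.

It remains to bound~$h$. The cost $\gamma$ is the sum of $h$, the cost on the switches, and the cost on the drains. The cost on the switches is at least $-t(f)$. By convexity and Lemma~\ref{l:flow}, the cost on the drains is at least
\[
Q\lambda\bigl(u(\tilde f)-u(f)\bigr)\ge-Q\lambda\bigl(u(f)-u^*\bigr).
\]
Since $\gamma\le0$, assumption~\eqref{e:inv} gives $h\le QK$.

To find $P$ we only need to process the units that pass through hubs. So $P$ has size $p\log^{O(1)}p$ and is found within the same time. Let $f'$ be the flow given by Lemma~\ref{l:restrict} for this~$P$. Then $\Phi(f')\le\Phi(\tilde f)$, and~\eqref{e:gain} completes the proof.
\end{proof}

\subsection{The main loop}
\begin{proof}[Proof of Theorem~\ref{t:main}]
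Start with $f=c$ and $\lambda=1$. In each \emph{phase}, apply Proposition~\ref{p:step} successively $\lceil Q\ln K\rceil+1$ times. If $\lambda\ge K$ at the end of the phase, stop and return $(A-u(f))/2$, where $A$ is the area of~$R$. Otherwise double $\lambda$ and begin a new phase.

\subsection*{Correctness}
Let $\Psi=\Phi(f)-\lambda u^*$ be the left side of~\eqref{e:inv}. We show that $\Psi\le K$ throughout. This holds initially by the choice of $K$, and $\Psi$ does not increase within a phase. Since $\Phi^*\ge\lambda u^*$, the integer $\Phi(f)-\Phi^*$ is at most $K$ when a phase begins. It is less than $1$ when the phase ends, so $f$ then minimizes~$\Phi$. Comparing $f$ with the flow of Theorem~\ref{t:turns}, we get $\Psi\le K/2$. Doubling $\lambda$ at most doubles $\Psi$, so the bound persists.

At the end we have $\lambda\ge K$ and $\Psi\le K/2$. Therefore $u(f)=u^*$ and $t(f)\le K/2$.

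\subsection*{Running time}
There are $O(\log p)$ phases, each with $O(\log^4p)$ steps, and each step takes time $p^{1+o(1)}$. The area is computed from the boundary in time $O(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
The final flow has $O(p\log^2p)$ turns. Sort the turns and boundary vertices by rows and by columns, and store the values of $f$ and $c$ between consecutive ones. The values on any edge are then found by binary search. By Lemma~\ref{l:flow}, a query needs $O(1)$ such values. Binary search also accounts for the initial removal of empty rows and columns.
\end{proof}

\section{Regions given by their corners}\label{s:corners}

\noindent
In this section a \emph{corner} is a lattice point at which $\partial R$ turns, possibly touching itself. A \emph{side} is a segment of $\partial R$ between consecutive corners. In our rotated picture, the sides are diagonal. We now work with cuts rather than flows.

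Let $U$ be the set of vertices of $\Gamma$ incident to cells of~$R$. Define the \emph{charge} $\kappa(v)$ as the number of black cells of $R$ at $v$ minus the number of white ones. It vanishes unless $v$ is a corner, and $|\kappa(v)|\le2$. The function $\varphi=2f-c$ ranges over all functions with $|\varphi|\le c$, and $2z=\kappa-\dv\varphi$. By Lemma~\ref{l:flow} and the max-flow min-cut theorem,
\begin{equation}\label{e:cut}
u^*=\Delta-\tfrac12\kappa(U),\qquad\text{where }\ \Delta=\max_{S\subseteq U}\bigl(\kappa(S)-c(\partial S)\bigr).
\end{equation}
In particular, $R$ is tileable if and only if $\kappa(U)=0$ and $\Delta=0$.

Fix a maximizer $S$ which is minimal under inclusion. A \emph{cut edge} is a cell of $R$ with exactly one odd vertex in~$S$. We view it as a dual edge, directed so that $S$ is on its left. A \emph{run} is a maximal straight directed path of cut edges. Let $C$ be the set of even vertices of all cells that touch a corner of $R$. Then $|C|=O(n)$.

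\begin{lem}\label{l:pin}
Every run passes through a point of~$C$.
\end{lem}

\begin{proof}
Suppose that a run $\sigma$, say a horizontal one, avoids~$C$. Then none of its cells touches a corner. Let $B\subseteq S$ and $B'\subseteq U\setminus S$ be the two rows of odd vertices of these cells. They carry no charge. Let $\delta$ and $\delta'$ be the changes in $c(\partial S)$ caused by removing $B$ and by adding $B'$, respectively. By the choice of $S$, we have $\delta>0$ and $\delta'\ge0$. We show that $\delta+\delta'\le0$.

Each of the two operations removes the $|\sigma|$ cut edges of $\sigma$. It can create at most $|\sigma|$ new ones among the vertical edges of $\Gamma$ on the far side of the moved row. Apart from this, it affects only the horizontal edges of $\Gamma$ leaving the moved row at its two ends.

Consider an endpoint $\xi$ of $\sigma$, and the two horizontal edges leaving $B$ and $B'$ there. If $\xi$ is interior to $R$, then by the maximality of $\sigma$ one of them is a cut edge. It disappears in the corresponding operation, so together the two contribute at most $0$ to $\delta+\delta'$.

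Otherwise $\xi$ lies inside a side. Then only one of the two edges belongs to $R$, and it contributes at most~$1$. The last vertex of the other row lies on that side and is not a corner. So its far vertical edge is outside $R$, which saves~$1$. The two ends of $\sigma$ cannot claim the same saving, since that vertex would then have only one cell in $R$ and be a corner. Thus $\delta+\delta'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:corners}]
We treat the two problems in turn.

\subsection*{Packing}
By Lemma~\ref{l:pin}, all cut edges lie on the $O(n)$ dual rows and columns through~$C$. So $\Delta$ does not change if we contract all other edges of $R$ in~$\Gamma$. The nodes of the contracted planar graph are the faces into which these lines cut $R$, where faces that share an odd corner are identified. The capacity between two nodes is the length of their common boundary. This graph has size $O(n^2)$, and is read off from the arrangement of the lines and sides in time $O(n^2\log n)$.

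Attach a pendant source or sink to each charged node. Then $\Delta$ is obtained from one maximum flow with multiple sources and sinks. In a planar graph with $m$ nodes this takes time $O(m\log^3m)$~\cite{BKM}. Now apply~\eqref{e:cut}.

\subsection*{Tileability}
We may assume that $\kappa(U)=0$. We build a graph $H$ whose edges are dual paths, usable in both directions. Each edge has a \emph{price}, which is at least the number of cells of $R$ on it. There are four kinds of edges.
\begin{enumerate}
\item Segments that contain a monotone path between any two points of~$C$. To get $O(n\log n)$ of them, join each point horizontally to the median column, join consecutive projections along this column, and recurse on both sides. The price is the length.
\item From each point of $C$, in each of the four directions, the longest straight path consisting of cells of~$R$. The price is the length. The far ends of these paths and the points of $C$ are called \emph{anchors}.
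\item For each side, the cells outside $R$ along it form a zigzag path through all its even points. We take the pieces of this path between consecutive anchors on the side, at price~$0$.
\item The cells outside $R$ that touch a corner, at price~$0$.
\end{enumerate}
The graph $H$ has size $O(n\log n)$, and plane sweeps construct it in time $n\log^{O(1)}n$. For a closed dual walk $\omega$, let $\kappa(\omega)$ be the sum of the charges weighted by the winding numbers of~$\omega$. We claim that $R$ is tileable if and only if no cycle $\omega$ of $H$ has price less than $\kappa(\omega)$.

If $R$ is tileable, then $\kappa=\dv\varphi$ for some $\varphi$ with $|\varphi|\le c$. So $\kappa(\omega)$ is the flux of $\omega$, which is at most its price.

Now suppose that $\Delta>0$. The sum of the counterclockwise boundaries of the dual squares around the vertices of $S$ is a circulation. It has $c(\partial S)$ edges in $R$, and winds around the charge $\kappa(S)>c(\partial S)$. It suffices to rewrite it as a circulation in $H$ of price $c(\partial S)$ which winds around the same charge.

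The edges in $R$ form the runs. By Lemma~\ref{l:pin}, an end of a run that lies on $\partial R$ is an anchor. Consider the edges outside~$R$. Those coming from the square of a corner are of kind~(4). The others combine into zigzag paths along the sides. Such a path ends either at the first or last even point of its side, which is in $C$, or at a point between a vertex in $S$ and a vertex not in~$S$. In the latter case exactly one cut edge meets this point, so it is an end of a run. Hence these paths consist of edges of kind~(3).

Next, split the runs at the points of~$C$. A piece with an end on $\partial R\setminus C$ is an edge of kind~(2). At an interior point outside $C$, as many pieces end as start, and we pair them up. What remains is a collection of paths between points of $C$, each with at most one bend.

If the bounding rectangle of such a path contains no charged vertex, replace it by a monotone path made of edges of kind~(1). Otherwise, take the charged vertex in the rectangle nearest to the bend in the $\ell_1$ distance. Let $\xi\in C$ be the corner of its dual square that faces the bend. The rectangle spanned by $\xi$ and the bend contains no charged vertex, so we may flip the path across it. This yields two paths that meet at $\xi$, each with at most one bend and a smaller rectangle, and we continue by induction. The length and the enclosed charge never change. This proves the claim.

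Finally, let $\psi$ send $\kappa(v)$ units east from each vertex $v$ to infinity. Then $\kappa(\omega)$ is the flux of $\psi$ across~$\omega$. The flux across a vertical segment or a zigzag is, up to sign, the charge in a set bounded by two horizontal lines and one vertical or diagonal line. A range tree computes it in time $O(\log^2n)$, and it is at most $2n$ in absolute value. Weight each directed edge of $H$ by its price minus its flux. Edges of price above $2n$ can be discarded, since $c(\partial S)<2n$. We are left with detecting a negative cycle in a graph with $O(n\log n)$ edges and weights $O(n)$. By Theorem~\ref{t:mcf}, this takes time $n^{1+o(1)}$.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:holes}
Thiant~\cite{Thi} extended Thurston's algorithm to regions with a bounded number of holes, in time $O(A\log A)$. Height functions and critical cycles for general regions with holes are studied in~\cite{DMRR}. The algorithm of~\cite{AAAR} was the first to run in polynomial time in the corner model. It reduces the problem to a matching problem in a planar graph of size $O(n^3)$.

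\subsection{}
The encoding in Lemma~\ref{l:flow} is a version of the correspondence between domino tilings and alternating sign matrices~\cite{EKLP}, in which turns are the nonzero entries. The use of dual distances to modify planar flows goes back to Hassin~\cite{Has} and to Miller and Naor~\cite{MN}. The flow in~\eqref{e:tight} plays the role of Thurston's maximal tiling. Our count of unsafe rows is the usual proof of the Hardy--Littlewood maximal inequality. The edges of kind~(1) in Section~\ref{s:corners} follow Clarkson, Kapoor and Vaidya~\cite{CKV}.

Cabello, Cheng, Cheong and Knauer~\cite{CCCK} combined range searching with almost linear time flow algorithms to solve geometric matching problems. There, a graph with few vertices is compressed once and exactly. Here the vertex set itself is too large, and we use a sequence of approximate compressions which depend on the current flow.

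\subsection{}
For tileability of simply connected regions, Theorem~\ref{t:pst} remains faster than Theorem~\ref{t:main}. Our factor $p^{o(1)}$ exceeds a power of $\log p$ only because of Theorem~\ref{t:mcf}, and it would be interesting to avoid this. For tileability it can be avoided with randomization: the negative cycle algorithm of~\cite{BNW} gives time $n\log^{O(1)}n$ in Theorem~\ref{t:corners}.

\subsection{}
We do not know whether a maximum packing can be computed in time $n^{1+o(1)}$ from the corners. The obstacle is that the bound of Theorem~\ref{t:turns} counts turns one unit at a time, while a wide corridor can force many units to turn together.

Our method also uses the fact that the flow problem lives on two families of crossing lines. It does not apply as it stands to lozenges, or to dominoes in~$\Z^3$. Can domino tileability in~$\Z^3$ be decided in almost linear time in the surface area?

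\end{document}
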